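\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\bd}{\partial}
\newcommand{\lap}{\operatorname{div}\nabla}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sp}{{\bf S}^2}

\title{Sharp upper bounds for the first eigenvalue of the magnetic Laplacian in terms of the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large the first eigenvalue of the magnetic Neumann Laplacian on a plane domain $\Omega$ can be when the total flux $2\pi\Phi$ is prescribed. For a non-negative field on a simply connected domain, with any number of Aharonov--Bohm poles, we prove that $\lambda_1\leq 4\pi\Phi/\abs\Omega$. The constant is optimal on every such domain. On the round sphere we solve the problem exactly in every degree: the supremum is twice the value given by the constant field. For a closed potential on a domain with $n$ holes we obtain $\lambda_1\leq 4\pi n/\abs\Omega$. Finally, for fields of any sign on domains of any topology, we find the maximum and all the maximizers when $\Phi\leq\frac12$.

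\medskip
\noindent{\it 2020 Mathematics Subject Classification.} 35P15, 58J50, 81Q10.

\noindent{\it Key words and phrases.} Magnetic Laplacian, Aharonov--Bohm potentials, Ground state energy, Optimal constants
\end{abstract}

\section{Introduction}

Let $\Omega\subset{\bf R}^2$ be a bounded domain with smooth boundary. For a point $p$, let $d\theta_p$ be the angle form centered at $p$. By a {\it potential} on $\Omega$ we mean a real $1$-form
$$
A=A^{\rm reg}+\sum_{j=1}^N\alpha_j\,d\theta_{p_j},
$$
where $A^{\rm reg}$ is smooth on $\overline\Omega$, the {\it poles} $p_1,\dots,p_N$ are distinct points of $\Omega$, and $\alpha_j\in{\bf R}\setminus\Z$. The case $N=0$ is allowed. The {\it magnetic field} of $A$ is the measure
$$
B=\beta\,dx+2\pi\sum_{j=1}^N\alpha_j\delta_{p_j},\qquad \beta=\star dA^{\rm reg}.
$$
When $\beta=0$ we call $A$ an {\it Aharonov--Bohm potential}. We write $\nabla^Au=du-iuA$ and set
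\begin{equation}\label{rayleigh}
\lambda_1(\Omega,A)=\inf_{u\neq0}\frac{\int_\Omega\abs{\nabla^Au}^2}{\int_\Omega\abs u^2}.
\end{equation}
Here $u$ ranges over the {\it test functions}, that is, the complex Lipschitz functions on $\overline\Omega$ which vanish near the poles. This number is the first eigenvalue of the magnetic Laplacian $(\nabla^A)^\star\nabla^A$ with magnetic Neumann conditions.

The problem we study is to bound $\lambda_1$ from above, in the best possible way, by the amount of flux and the area. We recall what is known.

On a {\it closed surface}, the degree of the line bundle does not control the first eigenvalue (see \cite{BCC,Er}). Erd\H os \cite{Er} proved an upper bound in terms of the $L^1$-norm of the field, with constants which depend on the surface. The explicit bounds of \cite{CEIS} are quadratic in the field, and do not cover poles.

For a {\it constant field} $\beta>0$, it is shown in \cite{CLPS} that $\lambda_1<\beta$ on every bounded plane domain, the potential being the standard one. See also \cite{FH} for the related isoperimetric problem.

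For {\it closed potentials}, lower bounds in terms of the distance of the flux from the integers are given in \cite{CS1}. In the other direction, Colbois and Savo \cite{CS2} proved that $\abs\Omega\lambda_1\leq 544\pi n$ on plane domains with $n$ holes, and that linear growth in $n$ does occur.

{\it Optimal} bounds have been obtained for the smallest numbers of poles. With one pole, the disk punctured at its center is the maximizer among plane domains of given area \cite{CPS}. With two poles on the round sphere, the maximum is attained when they are antipodal \cite{MPS}. As far as we know, the optimal constant was not known for an arbitrary number of poles, nor for general non-negative fields.

\subsection{Main upper bound}

When $B\geq0$, the {\it total flux} is the number
$$
\Phi=\frac{B(\Omega)}{2\pi}.
$$
For a simply connected domain, we denote by $\Lambda(\Omega,\Phi)$ the supremum of $\lambda_1(\Omega,A)$ over all potentials whose field is non-negative and has total flux $\Phi$.

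\begin{thm}\label{main}
a) Let $\Omega$ have $n\geq0$ holes, and let $A$ be a potential with non-negative field of total flux $\Phi$. Whatever the circulations of $A$ around the holes,
\begin{equation}\label{upper}
\lambda_1(\Omega,A)\leq\frac{4\pi(\Phi+n)}{\abs\Omega}.
\end{equation}

b) The constant $4\pi$ is optimal on every simply connected domain. More precisely, there is a constant $C_\Omega$ such that, for all large $\Phi$,
$$
\frac{4\pi\Phi}{\abs\Omega}-C_\Omega\sqrt\Phi\leq\Lambda(\Omega,\Phi)\leq\frac{4\pi\Phi}{\abs\Omega}.
$$
This remains true if the supremum is restricted to Aharonov--Bohm potentials, or to smooth potentials.
\end{thm}

On a simply connected domain, then, $\lambda_1$ is at most twice the mean value of the field. The constant field gives less than the mean value itself, so it is far from optimal. The bound is approached by splitting the flux among many weak poles.

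For closed potentials no sign condition is needed.

\begin{cor}\label{closed}
If $\Omega$ has $n$ holes and $A$ is an Aharonov--Bohm potential with $N\geq0$ poles and arbitrary fluxes, then
$$
\abs\Omega\,\lambda_1(\Omega,A)\leq4\pi n+2\pi N.
$$
\end{cor}

This replaces the constant $544\pi$ of \cite{CS2} by $4\pi$, and by $2\pi$ for punctures. We do not claim that these two constants are the best possible for a bound which only involves $n$ and $N$.

\subsection{The round sphere}

In the absence of boundary, the supremum can be computed exactly. Let $L$ be a Hermitian line bundle of degree $m\geq1$ over the unit sphere, and let $\nabla^0$ be a connection on $L$ with constant field $m/2$. Its first eigenvalue is $m/2$.

We consider the connections $\nabla=\nabla^0-ia$, where the real $1$-form $a$ is smooth except at finitely many poles. Near each pole $p_j$ we require that $a-\alpha_j\,d\theta_{p_j}$ be smooth, with $\alpha_j\notin\Z$. The field $B$ of $\nabla$ is defined as above and has total mass $2\pi m$. The number $\lambda_1(\Sp,\nabla)$ is defined as in \eqref{rayleigh}.

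\begin{thm}\label{sphere}
For every $m\geq1$,
$$
\sup\{\lambda_1(\Sp,\nabla):B\geq0\}=m.
$$
The supremum does not change if it is restricted to smooth connections, or to connections which are flat away from their poles.
\end{thm}

For example, $2m$ poles of flux $\frac12$ define the Laplacian on two-valued functions with $2m$ branch points, which is studied in \cite{TW}. Its first eigenvalue is at most $m$, wherever the points are.

\subsection{Fields of arbitrary sign}

We return to the plane and drop the sign condition. Let $\Sigma_0$ be the outer boundary of $\Omega$, and let $\Sigma_1,\dots,\Sigma_n$ be the boundaries of the holes, oriented counterclockwise. Put $\Phi_i=\frac1{2\pi}\oint_{\Sigma_i}A$. The {\it absolute flux} of $A$ is
$$
\Psi=\frac1{2\pi}\int_\Omega\abs\beta+\sum_{j=1}^Nd(\alpha_j,\Z)+\sum_{i=1}^nd(\Phi_i,\Z),
$$
where $d(\cdot,\Z)$ is the distance to the nearest integer. Let $\kappa_\Psi$ be the first positive zero of the derivative of the Bessel function $J_\Psi$.

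\begin{thm}\label{anysign}
a) For every $\Omega$ and every potential with absolute flux $\Psi>0$,
\begin{equation}\label{bessel}
\lambda_1(\Omega,A)\leq\frac{\pi\kappa_\Psi^2}{\abs\Omega}.
\end{equation}

b) Equality holds if and only if $\Omega$ is a disk, $\beta=0$, and there is exactly one pole, placed at the center. In particular, \eqref{bessel} is attained for every $\Psi\in(0,\frac12]$.
\end{thm}

For a single pole and no other flux, this is the inequality of \cite{CPS}. Using $r^\Psi$ in the Rayleigh quotient of the Bessel equation gives $\kappa_\Psi^2\leq2\Psi(1+\Psi)$. Hence
$$
\abs\Omega\,\lambda_1(\Omega,A)\leq4\pi\Psi
$$
for all signs and all topologies, provided that $\Psi\leq1$. We have not been able to decide whether this last inequality holds for every $\Psi$.

\section{Proof of the main upper bound}

\subsection{Preliminary facts and notation}

We denote by $\nu$ the outer unit normal of $\Omega$. We use the convention $\star d\psi=\psi_x\,dy-\psi_y\,dx$, so that
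$$
\star d\log\abs{x-p}=d\theta_p,\qquad \star d\star d\psi=\lap\psi,
$$
and
\begin{equation}\label{period}
\oint_{\Sigma_i}\star d\psi=-\int_{\Sigma_i}\frac{\bd\psi}{\bd\nu},\qquad i=1,\dots,n.
\end{equation}

Suppose that two potentials have the same poles, and that their difference is closed away from the poles and has all its periods in $2\pi\Z$. The difference is then $-i\bar w\,dw$ for a function $w$ of modulus one, and multiplication by $w$ shows that the two potentials have the same first eigenvalue. We refer to this as {\it gauge invariance}. Complex conjugation gives $\lambda_1(\Omega,-A)=\lambda_1(\Omega,A)$.

For $b\geq0$, let $A_b=\frac b2(x\,dy-y\,dx)$, which has constant field $b$. We need the standard basis of its lowest Landau level.

\begin{lemma}\label{frame}
There are smooth complex functions $t_0,t_1,\dots$ on the plane such that, at every point,
\begin{equation}\label{identities}
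\sum_k\abs{t_k}^2=1,\qquad\sum_k\bar t_k\,\nabla^{A_b}t_k=0,\qquad\sum_k\abs{\nabla^{A_b}t_k}^2=b.
\end{equation}
On the sphere there are smooth sections $t_0,\dots,t_m$ of $L$ which satisfy the same identities for the connection $\nabla^0$, with $b=m/2$.
\end{lemma}

The verification is in the Appendix.

\subsection{An averaging lemma}

The next lemma allows us to subtract a constant field $b$ from $B$ at the price of adding $b$ to the energy. Averaging over a Landau level has been used for constant fields in \cite{FL,CLPS}.

\begin{lemma}\label{average}
Write $A=A_b+a$ with $b\geq0$. Let $f\geq0$ be continuous on $\overline\Omega$, locally Lipschitz away from the poles, zero at the poles, and not identically zero. Then
\begin{equation}\label{avg}
\lambda_1(\Omega,A)\leq b+\frac{\int_\Omega\big(\abs{\nabla f}^2+f^2\abs a^2\big)}{\int_\Omega f^2}.
\end{equation}
The same inequality holds on the sphere for $\nabla=\nabla^0-ia$, with $b=m/2$.
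\end{lemma}

\begin{proof}
Assume first that $f$ vanishes near the poles. Each $u_k=ft_k$ is a test function, and
$$
\nabla^Au_k=t_k\,(df-ifa)+f\,\nabla^{A_b}t_k.
$$
We take the squared norms and sum over $k$. The mixed terms cancel by the second identity in \eqref{identities}. As $f$ and $a$ are real, we obtain
$$
\sum_k\abs{u_k}^2=f^2,\qquad\sum_k\abs{\nabla^Au_k}^2=\abs{\nabla f}^2+f^2\abs a^2+bf^2.
$$
Summing the inequalities $\lambda_1\int\abs{u_k}^2\leq\int\abs{\nabla^Au_k}^2$ gives \eqref{avg}.

In general, we apply this to $(f-\epsilon)_+$. The numerator does not increase, and the denominator tends to $\int f^2$ as $\epsilon\to0$. The proof on the sphere is identical.
\end{proof}

\subsection{Proof of Theorem \ref{main} a) and of Corollary \ref{closed}}

We take
$$
b=\frac{2\pi(\Phi+n)}{\abs\Omega}.
$$

{\bf Step 1: choice of the gauge.} For $i=1,\dots,n$, let $c_i\in[0,1)$ be the fractional part of $\frac1{2\pi}\oint_{\Sigma_i}(A-A_b)$. Put $c_0=n-\sum_{i=1}^nc_i$, so that $c_0\geq0$. We solve
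\begin{equation}\label{neumann}
\left\{\begin{aligned}
&\lap\psi=B-b&&\text{in }\Omega,\\
&\frac{\bd\psi}{\bd\nu}=-\frac{2\pi c_i}{\abs{\Sigma_i}}&&\text{on }\Sigma_i,\quad i=0,\dots,n.
\end{aligned}\right.
\end{equation}
The compatibility condition is satisfied, because $B(\Omega)-b\abs\Omega=-2\pi n=-2\pi\sum_{i=0}^nc_i$. The solution has the form
$$
\psi=\sum_{j=1}^N\alpha_j\log\abs{x-p_j}+\psi_0,\qquad\psi_0\in C^\infty(\overline\Omega).
$$
The form $A-A_b-\star d\psi=A^{\rm reg}-A_b-\star d\psi_0$ is smooth and closed on $\overline\Omega$. By \eqref{period} and the choice of the $c_i$, its periods along $\Sigma_1,\dots,\Sigma_n$ lie in $2\pi\Z$. By gauge invariance we may therefore assume that
$$
A=A_b+\star d\psi.
$$

{\bf Step 2: choice of the amplitude.} We take $f=e^\psi$, a weight of Aharonov--Casher type \cite{AC}. Since $B\geq0$, all the $\alpha_j$ are positive, and $f$ vanishes at the poles. With $a=\star d\psi$ we have
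$$
\abs{\nabla f}^2+f^2\abs a^2=2e^{2\psi}\abs{\nabla\psi}^2=\langle\nabla e^{2\psi},\nabla\psi\rangle.
$$
We apply Green's formula on the complement of the disks of radius $\epsilon$ around the poles. The circle around $p_j$ contributes $O(\epsilon^{2\alpha_j})$. Letting $\epsilon\to0$, we find
\begin{equation}\label{green}
\int_\Omega\big(\abs{\nabla f}^2+f^2\abs a^2\big)=\int_\Omega(b-\beta)f^2+\int_{\bd\Omega}f^2\frac{\bd\psi}{\bd\nu}\leq b\int_\Omega f^2,
\end{equation}
because $\beta\geq0$ and $\frac{\bd\psi}{\bd\nu}\leq0$. Lemma \ref{average} gives $\lambda_1(\Omega,A)\leq2b$, which is \eqref{upper}. \qed

\medskip

To prove Corollary \ref{closed}, we use gauge invariance to arrange that $0<\alpha_j<1$ for all $j$. Changing $A$ into $-A$ and normalizing again replaces each $\alpha_j$ by $1-\alpha_j$. One of these two potentials has total flux at most $N/2$, and we apply \eqref{upper} to it. \qed

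\subsection{The upper bound on the sphere}\label{uppersphere}

Let $b=m/2$. The measure $B-b$ has total mass zero, so there is a function $\psi$ with $\lap\psi=B-b$. If $\abs{x-p}$ is the chordal distance, then
\begin{equation}\label{chordal}
\lap\log\abs{x-p}=2\pi\delta_p-\tfrac12.
\end{equation}
It follows that $\psi-\sum_j\alpha_j\log\abs{x-p_j}$ is smooth. The form $a-\star d\psi$ is smooth and closed, hence exact, and we may assume that $a=\star d\psi$. With $f=e^\psi$, formula \eqref{green} holds without the boundary term. By Lemma \ref{average}, $\lambda_1(\Sp,\nabla)\leq2b=m$. \qed

\section{Proof of Theorem \ref{anysign}: fields of arbitrary sign}

We use a test function which is constant on the level curves of a stream function of $A$. This is done in \cite{MPS} with the Green function of a single pole. In our situation the level sets may have any topology, and we estimate their area by the argument of Talenti \cite{Ta}.

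By gauge invariance we may assume that all the $\alpha_j$ and all the $\Phi_i$ lie in $[-\frac12,\frac12]$. Let $\psi$ solve
$$
\left\{\begin{aligned}
&-\lap\psi=B\quad\text{in }\Omega,\qquad\psi=0\quad\text{on }\Sigma_0,\\
&\psi\text{ is constant on }\Sigma_i\quad\text{and}\quad\int_{\Sigma_i}\frac{\bd\psi}{\bd\nu}=2\pi\Phi_i,\qquad i=1,\dots,n.
\end{aligned}\right.
$$
To construct $\psi$, one solves the Dirichlet problem and then adds a combination of the harmonic measures of $\Sigma_1,\dots,\Sigma_n$. The matrix of their fluxes is their Dirichlet Gram matrix, which is invertible. The function $\psi+\sum_j\alpha_j\log\abs{x-p_j}$ is smooth on $\overline\Omega$. By \eqref{period} and gauge invariance, we may assume that $A=-\star d\psi$.

Set $v=\abs\psi$. We extend $v$ continuously to the plane, by a constant on each component of the complement of $\Omega$. For $t\geq0$, let
$$
E_t=\{x\in{\bf R}^2:v(x)>t\},\qquad\mu(t)=\abs{E_t\cap\Omega}.
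$$

\subsection{Proof of the inequality}

{\bf Step 1.} {\it For $0\leq s<t$ one has}
\begin{equation}\label{layer}
\int_{\{s<v<t\}}\abs{\nabla v}^2\leq2\pi\Psi\,(t-s).
\end{equation}

Let $\eta$ be the odd function equal to $\min\{(\tau-s)_+,t-s\}$ for $\tau\geq0$. Then $\eta(\psi)$ is Lipschitz, vanishes on $\Sigma_0$, and equals $(t-s)\operatorname{sgn}\alpha_j$ near $p_j$. Green's formula gives
\begin{equation}\label{layeridentity}
\int_{\{s<v<t\}}\abs{\nabla v}^2=\int_\Omega\beta\,\eta(\psi)+2\pi(t-s)\sum_j\abs{\alpha_j}+2\pi\sum_i\Phi_i\,\eta(\psi|_{\Sigma_i}).
\end{equation}
As $\abs\eta\leq t-s$, we obtain \eqref{layer}.

\medskip

{\bf Step 2.} {\it For all $t\geq0$ one has $\mu(t)\leq\abs\Omega e^{-2t/\Psi}$.}

\smallskip

Let $P$ denote the perimeter in the plane. By the coarea formula, the Cauchy--Schwarz inequality and \eqref{layer},
\begin{equation}\label{coarea}
\Big(\int_s^tP(E_\tau)\,d\tau\Big)^2=\Big(\int_{\Omega\cap\{s<v<t\}}\abs{\nabla v}\Big)^2\leq2\pi\Psi(t-s)\big(\mu(s)-\mu(t)\big).
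\end{equation}
The sets $E_\tau$ are bounded, so the isoperimetric inequality gives $P(E_\tau)^2\geq4\pi\abs{E_\tau}\geq4\pi\mu(t)$ for $\tau\leq t$. Hence
$$
\Big(1+\frac{2(t-s)}\Psi\Big)\mu(t)\leq\mu(s).
$$
We iterate this along a subdivision of $[0,t]$ into equal parts and let the mesh tend to zero. The assertion follows, since $\mu(0)\leq\abs\Omega$.

\medskip

{\bf Step 3.} {\it The test function.} Let $F(r)=J_\Psi(\kappa_\Psi r)$. This function increases strictly on $[0,1]$, and $F(0)=F'(1)=0$. The Bessel equation gives
$$
\int_0^1\Big(F'^2+\frac{\Psi^2}{r^2}F^2\Big)r\,dr=\kappa_\Psi^2\int_0^1F^2r\,dr.
$$
Put $g(t)=F(e^{-t/\Psi})$, which decreases strictly to zero, and let $f=g(v)$. By Step 1 and the change of variable $r=e^{-t/\Psi}$,
\begin{equation}\label{numerator}
\begin{aligned}
\int_\Omega\big(\abs{\nabla f}^2+f^2\abs A^2\big)&=\int_\Omega\big(g'(v)^2+g(v)^2\big)\abs{\nabla v}^2\\
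&\leq2\pi\Psi\int_0^\infty(g'^2+g^2)\,dt=2\pi\kappa_\Psi^2\int_0^1F^2r\,dr.
\end{aligned}
\end{equation}
By Step 2,
\begin{equation}\label{denominator}
\begin{aligned}
\int_\Omega f^2&=\int_0^\infty(-g^2)'\,\big(\abs\Omega-\mu(t)\big)\,dt\\
&\geq\abs\Omega\int_0^\infty(-g^2)'\,\big(1-e^{-2t/\Psi}\big)\,dt=2\abs\Omega\int_0^1F^2r\,dr.
\end{aligned}
\end{equation}
Lemma \ref{average} with $b=0$ now gives \eqref{bessel}. \qed

\subsection{Proof of the equality case}

Consider a disk of radius $R$ with a single pole at the center, of flux $\alpha\in[-\frac12,\frac12]$. The angular mode $e^{ik\theta}$ leads to the radial potential $(k-\alpha)^2/r^2$, which is smallest for $k=0$. Therefore $\lambda_1=\kappa_{\abs\alpha}^2/R^2$, and equality holds.

Conversely, assume equality in \eqref{bessel}. Then \eqref{numerator} and \eqref{denominator} are equalities, which has two consequences.

\medskip

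{\bf F1.} {\it Equality holds in \eqref{layer} for all $s<t$.}

\smallskip

{\bf F2.} {\it One has $\mu(t)=\abs\Omega e^{-2t/\Psi}$ for all $t\geq0$.}

\medskip

Take $t=s+1$ in \eqref{layeridentity} and let $s\to\infty$. By F1 we get $\Psi=\sum_j\abs{\alpha_j}$. Thus $\beta=0$, and there is at least one pole.

Next, divide \eqref{coarea} by $(t-s)^2$ and let $t\to s$. By F2, for almost every $s$,
$$
P(E_s)^2\leq4\pi\mu(s)\leq4\pi\abs{E_s}.
$$
So, up to a null set, $E_s$ is a disk contained in $\Omega$. These disks increase as $s$ decreases to $0$, and their area tends to $\abs\Omega$. Since $\Omega$ is smooth, it is a disk, say of radius $R$ and centered at the origin.

For large $s$, the set $E_s$ is a union of small neighborhoods of the poles. As it is a disk, there is only one pole $p$. Then $v=-\Psi\log\abs w$, where $w$ maps $\Omega$ conformally onto the unit disk and $w(p)=0$. Hence
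$$
\lim_{t\to\infty}e^{2t/\Psi}\mu(t)=\frac\pi{\abs{w'(p)}^2}=\pi\Big(R-\frac{\abs p^2}R\Big)^2,
$$
and F2 forces $p=0$. \qed

\section{Sharpness of the main upper bound}

In this section $M$ stands for a simply connected domain $\Omega$ or for the sphere. On the sphere we keep the notation $\nabla^A$ for a connection, so that the difference of two potentials is a global $1$-form.

\subsection{A lower bound}

We show that a dense family of weak poles raises the energy at least as much as its mean field $\beta$ together with a {\it scalar} potential equal to $\beta$. This effect is familiar in the physics of magnetic impurities, see \cite{DFO}. It explains why the optimal bound is twice the mean field.

In a positive orthonormal frame, put $D_Au=\nabla_1^Au-i\nabla_2^Au$. The modulus of $D_Au$ does not depend on the frame. Put also $j_A(u)=\operatorname{Im}(\bar u\,\nabla^Au)$. Away from the poles one has
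$$
\star\,dj_A(u)=2\operatorname{Im}\big(\overline{\nabla_1^Au}\,\nabla_2^Au\big)-\beta\abs u^2,
$$
and therefore
$$
\abs{D_Au}^2=\abs{\nabla^Au}^2+\beta\abs u^2+\star\,dj_A(u).
$$
Let $\zeta$ be smooth and compactly supported in $M$, with $0\leq\zeta\leq1$. We multiply by $\zeta$ and integrate by parts. For every $u\in H^1$ which vanishes near the poles, this gives
\begin{equation}\label{bochner}
\int_M\big(\abs{\nabla^Au}^2+\zeta\beta\abs u^2\big)=\int_M\big((1-\zeta)\abs{\nabla^Au}^2+\zeta\abs{D_Au}^2\big)+\int_Md\zeta\wedge j_A(u).
\end{equation}
If $u$ has compact support we can take $\zeta=1$ near its support. Since $\abs{D_Au}^2\leq2\abs{\nabla^Au}^2$, we recover the classical inequality
\begin{equation}\label{classical}
\int_M\abs{\nabla^Au}^2\geq\int_M\beta\abs u^2.
\end{equation}

\begin{prop}\label{lower}
Let $\beta$ be a smooth positive function on $\overline\Omega$, and let
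$$
A=\frac1{2\pi}\int_\Omega\beta(p)\,d\theta_p\,dp.
$$
If $M$ is the sphere, let $\nabla^A=\nabla^0$ and $\beta=m/2$. There are Aharonov--Bohm potentials $A_\ell$, with all fluxes in $(0,1)$ and total flux $\frac1{2\pi}\int_M\beta$, such that
$$
\liminf_{\ell\to\infty}\lambda_1(M,A_\ell)\geq\inf_{0\neq u\in H^1}\frac{\int_M\big(\abs{\nabla^Au}^2+\beta\abs u^2\big)}{\int_M\abs u^2}.
$$
\end{prop}

\begin{proof}
In the plane, the form $A$ is bounded, is smooth in $\Omega$, and has field $\beta$. Thus \eqref{bochner} and \eqref{classical} apply to it.

\smallskip

{\bf Step 1: construction.} Split $M$ into finitely many Borel sets $S_j$ of positive area and of diameter at most $1/\ell$. Pick $p_j\in S_j$ and set $\alpha_j=\frac1{2\pi}\int_{S_j}\beta$. For large $\ell$ these numbers lie in $(0,1)$.

In the plane, put $\omega_p=d\theta_p$ and $A_\ell=\sum_j\alpha_j\omega_{p_j}$. On the sphere, put $\omega_p=\star d\log\abs{x-p}$ and $\nabla^{A_\ell}=\nabla^0-i\sum_j\alpha_j\omega_{p_j}$. By \eqref{chordal} this connection is flat away from the poles, and $\int_{\Sp}\omega_p\,dp=0$ by symmetry. In both cases
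$$
A_\ell-A=\frac1{2\pi}\sum_j\int_{S_j}\beta(p)\,(\omega_{p_j}-\omega_p)\,dp.
$$
The map $p\mapsto\omega_p$ is uniformly continuous with values in $L^{3/2}(M)$. Hence $A_\ell-A\to0$ in $L^{3/2}(M)$.

\smallskip

{\bf Step 2: compactness.} Let $\lambda$ be the lower limit in the statement, which we may assume to be finite. Along a subsequence, choose test functions $u_\ell$ with
$$
\int_M\abs{u_\ell}^2=1,\qquad\int_M\abs{\nabla^{A_\ell}u_\ell}^2\to\lambda.
$$
By the diamagnetic inequality, $\abs{u_\ell}$ is bounded in $H^1$, and so in $L^6$. H\"older's inequality then gives
$$
\nabla^Au_\ell-\nabla^{A_\ell}u_\ell=i(A_\ell-A)u_\ell\to0\quad\text{in }L^{6/5}.
$$
Thus $u_\ell$ is bounded in $W^{1,6/5}$, which embeds compactly in $L^2$. Passing to a further subsequence, $u_\ell\to u$ in $L^2$, and $\nabla^{A_\ell}u_\ell$ has a weak limit in $L^2$. By the last display this limit is $\nabla^Au$. In particular $u\in H^1$ and $\int_M\abs u^2=1$.

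\smallskip

{\bf Step 3: the scalar potential.} The field of $A_\ell$ vanishes on the support of $u_\ell$, so \eqref{bochner} reads
$$
\int_M\abs{\nabla^{A_\ell}u_\ell}^2=\int_M\big((1-\zeta)\abs{\nabla^{A_\ell}u_\ell}^2+\zeta\abs{D_{A_\ell}u_\ell}^2\big)+\int_Md\zeta\wedge j_{A_\ell}(u_\ell).
$$
The first integral on the right is a fixed non-negative quadratic form in $\nabla^{A_\ell}u_\ell$, so it is weakly lower semicontinuous. The second converges to $\int_Md\zeta\wedge j_A(u)$, because $u_\ell$ converges strongly. We pass to the limit and use \eqref{bochner} again, now for $A$ and $u$:
$$
\lambda\geq\int_M\big(\abs{\nabla^Au}^2+\zeta\beta\abs u^2\big).
$$
It remains to let $\zeta$ increase to $1$.
\end{proof}

\subsection{Smoothing the poles}

\begin{lemma}\label{smoothing}
Let $A$ be an Aharonov--Bohm potential on $M$ with all fluxes in $(0,1)$. There are smooth potentials $A^\epsilon$, with non-negative field and the same total flux, such that
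$$
\liminf_{\epsilon\to0}\lambda_1(M,A^\epsilon)\geq\lambda_1(M,A).
$$
\end{lemma}

\begin{proof}
Let $r_j$ be the distance to $p_j$. Fix a smooth non-decreasing function $h$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Put
$$
A^\epsilon=A+\sum_j\alpha_j\big(h(r_j/\epsilon)-1\big)\,d\theta_{p_j}.
$$
This potential is smooth. Its field is non-negative and has the same total flux as that of $A$.

Let $\lambda$ be the lower limit in the statement, again assumed finite. Take normalized first eigenfunctions $u_\epsilon$ along a sequence which realizes it. As before, they are bounded in $L^6$. Since $A^\epsilon=A$ outside the disks $\{r_j<\epsilon\}$, they are bounded in $H^1$ away from the poles. A subsequence therefore converges in $L^2(M)$, and weakly in $H^1$ away from the poles, to some $u$ with
$$
\int_M\abs u^2=1,\qquad\int_M\abs{\nabla^Au}^2\leq\lambda.
$$

We must check that $u$ can be approximated by test functions. The first magnetic eigenvalue of a circle of length $l$ and flux $\alpha$ is $4\pi^2d(\alpha,\Z)^2/l^2$, see \cite{CS1}. We apply this on each circle $\{r_j=r\}$ and integrate in $r$, as in \cite{LW,CS1}. For small $\rho$ we get
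$$
d(\alpha_j,\Z)^2\int_{\{r_j<\rho\}}\frac{\abs u^2}{r_j^2}\leq\int_{\{r_j<\rho\}}\abs{\nabla^Au}^2<\infty.
$$
As $\alpha_j\notin\Z$, the function $u/r_j$ is square integrable. The Rayleigh quotient of $u\prod_jh(r_j/\delta)$ then tends to that of $u$ as $\delta\to0$. These products belong to $H^1$ and vanish near the poles, so they are limits of test functions. Hence $\lambda_1(M,A)\leq\lambda$.
\end{proof}

\subsection{End of the proof of Theorem \ref{sphere}}

By \eqref{classical}, the infimum in Proposition \ref{lower} is at least $2\beta=m$. Thus there are Aharonov--Bohm connections with non-negative field whose first eigenvalue is as close to $m$ as we wish. By Lemma \ref{smoothing} there are also smooth ones. The upper bound was proved in Section \ref{uppersphere}. \qed

\subsection{End of the proof of Theorem \ref{main}}

In a plane domain we also have to rule out states of low energy near the boundary. We do this by strengthening the field in a thin layer.

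Let $\Phi$ be large and put $\delta=\Phi^{-1/2}$. Choose smooth real functions $\chi_1,\chi_2$ on $\overline\Omega$ with $\chi_1^2+\chi_2^2=1$. We require that $\chi_1$ have compact support in $\Omega$, that $\chi_2$ vanish at distance greater than $\delta$ from $\bd\Omega$, and that
$$
W=\abs{\nabla\chi_1}^2+\abs{\nabla\chi_2}^2\leq C\delta^{-2}.
$$
We take the field
$$
\beta=b\,(1+\chi_2^2)+W,
$$
where the constant $b$ is determined by $\int_\Omega\beta=2\pi\Phi$. This condition reads $b\,(\abs\Omega+O(\delta))+O(\delta^{-1})=2\pi\Phi$, so that
$$
b=\frac{2\pi\Phi}{\abs\Omega}-O(\sqrt\Phi).
$$
In particular $b>0$ for large $\Phi$. Let $A$ be the form associated with $\beta$ in Proposition \ref{lower}. For $u\in H^1(\Omega)$, the usual localization identity and \eqref{classical} give
$$
\int_\Omega\abs{\nabla^Au}^2=\sum_{i=1}^2\int_\Omega\abs{\nabla^A(\chi_iu)}^2-\int_\Omega W\abs u^2\geq\int_\Omega(\beta\chi_1^2-W)\abs u^2.
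$$
Moreover,
$$
\beta\chi_1^2-W+\beta\geq b\,(1+\chi_1^2)(1+\chi_2^2)\geq2b.
$$
The infimum in Proposition \ref{lower} is therefore at least $2b$. Consequently the supremum over Aharonov--Bohm potentials with non-negative field of total flux $\Phi$ is at least
$$
2b\geq\frac{4\pi\Phi}{\abs\Omega}-C_\Omega\sqrt\Phi.
$$
By Lemma \ref{smoothing} the same is true of the supremum over smooth potentials. Together with \eqref{upper} for $n=0$, this proves part b). \qed

\section{Appendix: proof of Lemma \ref{frame}}

{\bf The plane.} For $b=0$ we take $t_0=1$ and $t_k=0$ for $k\geq1$. For $b>0$ we write $z=x+iy$ and $s=b\abs z^2/2$, and set
$$
t_k=\Big(\frac b2\Big)^{k/2}\frac{z^k}{\sqrt{k!}}\,e^{-s/2}.
$$
Since $iA_b=\frac b4(\bar z\,dz-z\,d\bar z)$, we find
\begin{equation}\label{derivative}
\nabla^{A_b}t_k=(k-s)\,t_k\,\frac{dz}z.
\end{equation}
The numbers $\abs{t_k}^2=e^{-s}s^k/k!$ form the Poisson distribution, whose mean and variance are both equal to $s$. This gives the first two identities in \eqref{identities}. As $\abs{dz}^2=2$, the third sum is $2s/\abs z^2=b$. At $z=0$ the identities are immediate.

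\medskip

{\bf The sphere.} In a stereographic coordinate $z$ the metric is $4\abs{dz}^2/(1+\abs z^2)^2$. In a suitable trivialization, $\nabla^0$ has potential $m\,(x\,dy-y\,dx)/(1+\abs z^2)$. The functions
$$
t_k=\binom mk^{1/2}\frac{z^k}{(1+\abs z^2)^{m/2}},\qquad k=0,\dots,m,
$$
extend to smooth sections of $L$. They satisfy \eqref{derivative} for $\nabla^0$, with $s=m\abs z^2/(1+\abs z^2)$. The numbers $\abs{t_k}^2$ now form a binomial distribution with mean $s$ and variance $m\abs z^2/(1+\abs z^2)^2$. The first two identities follow as before. The squared norm of the form $dz$ is $(1+\abs z^2)^2/2$, so the third sum is $m/2$. By continuity the identities hold on the whole sphere. \qed

\end{document}
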